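\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lra}{\longrightarrow}

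\title{Realization of multiplicative spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a commutative ring. We ask which spectral sequences of $k$-algebras come from a filtered differential graded algebra, or from a fibration. We show that the question encodes arbitrary polynomial equations over $k$ as soon as two pages carry a non-zero differential. In particular, there are finite complexes $B$ and $K$ for which no algorithm decides whether a given multiplicative spectral sequence starting at $H^*(B;\ZZ)\otimes H^*(K;\ZZ)$ is the Serre spectral sequence of a fibration. Over a field, we show that realizing simply connected finite dimensional spectral sequences by filtered algebras is equivalent to Hilbert's tenth problem for that field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\setcounter{secnumdepth}{2}
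\tableofcontents

\section{Introduction}

The cohomology spectral sequence of a fibration is a spectral sequence of algebras~\cite{Serre}. Many computations with it consist of listing the patterns of differentials allowed by the Leibniz rule and discarding those which cannot occur. This leads to a realization problem: which multiplicative spectral sequences come from a fibration or, more generally, from a filtered differential graded algebra?

If products are ignored, the algebraic problem is trivial over a field, since a finite dimensional spectral sequence is a direct sum of pieces of dimension one or two. With products there are necessary conditions beyond the Leibniz rule, such as May's formulas for differentials on matric Massey products~\cite{May}. We have found no earlier determination of how far such conditions go towards characterizing the realizable spectral sequences. In this paper we show that the problem is as hard as solving arbitrary polynomial equations.

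Section~\ref{sec:prelim} fixes conventions and records that a spectral sequence with differentials on only one page always comes from a filtered algebra. In Section~\ref{sec:family} we attach a multiplicative spectral sequence $E(\varphi,c)$ to a bilinear map $\varphi\colon \ZZ^n\times\ZZ^n\to\ZZ^s$ and a vector $c\in k^s$. Its second page is the cohomology of a product $B_\varphi\times K$, where $K$ is a fixed wedge of six spheres. Its only differentials are $d_2$ and $d_{12}$, and $c$ enters only through the value of $d_{12}$ on one class.

We prove in Theorem~\ref{T:main} that $E(\varphi,c)$ comes from a filtered algebra if and only if $c$ is a value of $\varphi$ on $k^n\times k^n$. When $k$ is $\ZZ/m$ or a subring of $\QQ$, the same condition is necessary and sufficient for it to come from a fibration. The reason is that a realization contains two cohomology classes which the spectral sequence does not record, while $d_{12}$ records a bilinear function of them.

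Section~\ref{sec:dioph} draws the consequences. For a suitable fixed base and fibre, the values which one integer coefficient of $d_{12}$ can take form any prescribed recursively enumerable set (Corollary~\ref{C:re}). So integral Serre spectral sequences cannot be recognized by an algorithm, even when the base and the fibre are known in advance. Over $\QQ$, realizability does not satisfy the Hasse principle. In the other direction, Theorem~\ref{T:criterion} expresses realizability by a filtered algebra over a field as the solvability of an explicit finite system of quadratic equations. This determines the exact difficulty of the algebraic problem in the simply connected finite dimensional case. For fibrations we prove the lower bound only, and we give no criterion applying to all spectral sequences.

Hilbert's tenth problem has been used before to prove undecidability in homotopy theory, by Anick~\cite{Anick}, by \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner~\cite{CKMVW}, and by Manin and Weinberger~\cite{MW}. The idea of storing quadratic equations in a complex whose cells are attached by Whitehead products appears in~\cite{CKMVW}, and our base spaces are of this kind. Parameter varieties for rational homotopy types and fibrations go back to Schlessinger and Stasheff~\cite{SS}. Theorem~\ref{T:criterion} rests on Kadeishvili's transfer theorem~\cite{Kad}, whose filtered forms have been applied to spectral sequences by Lapin~\cite{Lapin} and by Cirici and Sopena~\cite{CS}.

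\section{Preliminaries}
\label{sec:prelim}

Here we set up the three kinds of object to be compared: multiplicative spectral sequences, filtered algebras and parametrized spectra. Throughout, $k$ is a commutative ring, algebras are associative and unital, and differentials raise degree by one.

\subsection{Multiplicative spectral sequences}

\begin{defi}
A \emph{multiplicative spectral sequence} over $k$ consists of bigraded $k$-algebras $E_r$, for $r\geq 2$, derivations $d_r$ of $E_r$ of bidegree $(r,1-r)$ with $d_r^2=0$, and isomorphisms of algebras $H(E_r,d_r)\cong E_{r+1}$. Signs are governed by the total degree. We always assume that $E_2^{p,q}=0$ unless $p,q\geq 0$. We call $E_r^{*,q}$ the $q$-th \emph{row}.
\end{defi}

The product on each page is determined by the product on $E_2$. Thus an isomorphism of the underlying spectral sequences of modules which is multiplicative on $E_2$ is an isomorphism of multiplicative spectral sequences.

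\subsection{Filtered algebras}

\begin{defi}
A \emph{filtered algebra} is a $\ZZ$-graded differential graded $k$-algebra $A$ with a decreasing filtration by subcomplexes $F^pA$, such that $1\in F^0A$ and $F^pA\cdot F^{p'}A\subseteq F^{p+p'}A$. The filtration is required to be finite in each degree: for each $n$, we have $F^pA^n=A^n$ for $p\ll 0$ and $F^pA^n=0$ for $p\gg 0$.
\end{defi}

Put $Z_r^p=F^pA\cap d^{-1}(F^{p+r}A)$. The spectral sequence of $A$ has
\[
E_r^{p,*}(A)=Z_r^p\big/\big(Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}\big),
\]
with $d_r$ induced by $d$. Since the filtration is finite in each degree, a class of $E_2^{p,*}(A)$ is a permanent cycle if and only if it is represented by a cocycle in $F^pA$.

\begin{defi}
A multiplicative spectral sequence is \emph{realizable} if it is isomorphic to $(E_r(A),d_r)_{r\geq 2}$ for some filtered algebra $A$.
\end{defi}

\begin{example}
\label{ex:serre}
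The Serre spectral sequence of a fibration, with coefficients in $k$, is realizable. It is the spectral sequence of the singular cochains of the total space with Serre's filtration, for which $F^0A^n=A^n$ and $F^{n+1}A^n=0$. See~\cite{Serre} and~\cite[Chapter 5]{McC}.
\end{example}

\begin{prop}
\label{P:onepage}
A multiplicative spectral sequence with at most one non-zero differential is realizable.
\end{prop}

\begin{proof}
Suppose that $d_j=0$ for $j\neq r$. Take $A=(E_r,d_r)$, graded by total degree and filtered by the first index. Its pages up to the $r$-th are $E_r$, and the next one is $H(E_r,d_r)$. Every class on that page is represented by a cocycle, so there are no further differentials.
\end{proof}

We will use Deligne's d\'ecalage~\cite[1.3.3]{Del}, indexed by the rows.

\begin{lem}
\label{L:dec}
Let $A$ be a filtered algebra and put $W_qA^n=Z_1^{n-q}\cap A^n$. The $W_q$ form an increasing filtration by subcomplexes which is finite in each degree, with $1\in W_0$ and $W_q\cdot W_{q'}\subseteq W_{q+q'}$. Moreover
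\[
H^{p+q}(W_q/W_{q-1})=E_2^{p,q}(A),
\]
compatibly with products.
\end{lem}

\begin{proof}
The first assertions follow from the definition. Let $a\in W_qA^{p+q}$. Then $da\in W_{q-1}$ if and only if $a\in Z_2^p$. In degree $p+q$ we also have $W_{q-1}+dW_q=Z_1^{p+1}+dZ_1^{p-1}$. So the two sides are the same quotient of $Z_2^p$.
\end{proof}

\subsection{Parametrized spectra}
\label{S:param}

Let $B$ be a simply connected finite complex. We work in the stable homotopy theory of spectra parametrized by $B$, for which we refer to~\cite{MS}. Write $\one$ for the constant family with fibre the sphere spectrum. Homotopy classes of maps $\Sigma^{-m-r}\one\to\Sigma^{-m}\one$ form the stable cohomotopy group $\pi^r(B)$, and composition corresponds to the product in $\pi^*(B)$.

Let $\Yy$ be a parametrized spectrum with fibre $\Yy_b$. Filtering the sections of $Hk\wedge\Yy$ by the skeleta of $B$ gives a spectral sequence of $H^*(B;k)$-modules, natural in $\Yy$, with
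\[
E_2^{p,q}(\Yy)=H^p\big(B;\pi_{-q}(Hk\wedge\Yy_b)\big).
\]
We need two standard properties of this construction; see~\cite[Section 20.4]{MS}.
\begin{enumerate}[(P1)]
\item Let $X\to B$ be a fibration with a section, whose fibre is a connected finite complex, and let $\Yy$ be the fibrewise dual of its fibrewise suspension spectrum. The Serre spectral sequence of $X\to B$ is the direct sum of $E(\Yy)$ and the bottom row $H^*(B;k)$.
\item Let $r\geq 2$ and let $\Yy$ be the cofibre of a map $\theta\colon\Sigma^{-m-r}\one\to\Sigma^{-m}\one$. Then $E_2(\Yy)$ consists of two copies of $H^*(B;k)$, in rows $m$ and $m+r-1$. Up to sign, $d_r$ is multiplication by the Hurewicz image of $\theta$. Indeed, this spectral sequence with two rows is the long exact sequence of the cofibre sequence.
\end{enumerate}

\section{The spectral sequence of a bilinear map}
\label{sec:family}

In this section and the next, we fix a bilinear map $\varphi\colon\ZZ^n\times\ZZ^n\to\ZZ^s$. We write $(\varphi_{ij}^e)_{1\leq e\leq s}$ for its value on the $i$-th and $j$-th basis vectors, and we also write $\varphi$ for the induced map $k^n\times k^n\to k^s$.

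\subsection{Definitions and basic properties}

\begin{defi}
\label{D:Lambda}
Let $\Lambda=\Lambda_k$ be the free graded $k$-module with basis $\{1\}\cup\Uu\cup\Vv$, where $\Uu$ and $\Vv$ are as follows, with $1\leq i,j\leq n$ and $1\leq e\leq s$.
\[
\begin{array}{c|ccccc}
\Uu&\xi,\ \zeta&x_i&y_j&\lambda_{ij}&\beta\\ \hline
\text{degree}&2&6&8&12&16
\end{array}
\qquad\quad
\begin{array}{c|cccc}
\Vv&\kappa&\eta_j&\omega_{ij}&\mu_e\\ \hline
\text{degree}&4&10&14&28
\end{array}
\]
We give $\Lambda$ the commutative product with unit $1$ in which
\[
\xi\zeta=\kappa,\qquad \zeta y_j=\eta_j,\qquad \xi\lambda_{ij}=\omega_{ij}=-x_iy_j,\qquad \beta\lambda_{ij}=\sum_e\varphi_{ij}^e\,\mu_e,
\]
and all other products of two elements of $\Uu\cup\Vv$ are zero.
\end{defi}

Any product of three elements of positive degree vanishes, so $\Lambda$ is associative. It is concentrated in even degrees.

\begin{notation}
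We identify $\Lambda^{28}$ with $k^s$ by means of the basis $(\mu_e)$. For $a,b\in k^n$ we put
\[
x(a)=\sum_i a_ix_i,\qquad y(b)=\sum_j b_jy_j,\qquad \lambda(a,b)=\sum_{i,j}a_ib_j\lambda_{ij}.
\]
\end{notation}

The following facts are read off from the multiplication table.

\begin{lem}
\label{L:table}
Let $a,b\in k^n$.
\begin{enumerate}
\item The annihilator $\ann(\xi)$ has basis $\{\xi,x_i,y_j,\beta\}\cup\Vv$, and $\ann(\zeta)$ has basis $\{\zeta,x_i,\lambda_{ij},\beta\}\cup\Vv$. Multiplication by $\xi$ is injective on $\Lambda^{12}$.
\item We have $\xi x(a)=0$, $\ x(a)y(b)+\xi\lambda(a,b)=0$ and $\beta\lambda(a,b)=\varphi(a,b)$.
\item If $\gamma\in\ann(\xi)$, then $\gamma y(b)\in\xi\Lambda$.
\item If $\gamma\in\ann(\zeta)$ is homogeneous, then $\gamma x(a)=0$. Moreover $\gamma\lambda(a,b)=0$ unless $\gamma$ has degree $16$. \qed
\end{enumerate}
\end{lem}

\begin{defi}
Let
\[
K=S^{50}\vee S^{51}\vee S^{56}\vee S^{57}\vee S^{61}\vee S^{62}.
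\]
We denote the generators of the reduced cohomology of these spheres, in this order, by $w_0$, $w_1$, $u_0$, $u_1$, $v_0$, $v_1$. The product of any two of them is zero.
\end{defi}

\begin{defi}
\label{D:E}
For $c\in k^s$, we define $E(\varphi,c)=E_k(\varphi,c)$ as follows. The second page is $E_2^{p,q}=\Lambda^p\otimes H^q(K;k)$. The differential $d_2$ is $\Lambda$-linear, vanishes on $1$, $w_0$, $u_0$ and $v_0$, and satisfies
\[
d_2w_1=\xi w_0,\qquad d_2u_1=\xi u_0,\qquad d_2v_1=\zeta v_0.
\]
Thus $E_3$ is the direct sum of the bottom row $\Lambda$ and the six rows
\[
(\Lambda/\xi\Lambda)w_0,\quad \ann(\xi)w_1,\quad (\Lambda/\xi\Lambda)u_0,\quad \ann(\xi)u_1,\quad (\Lambda/\zeta\Lambda)v_0,\quad \ann(\zeta)v_1.
\]
We set $d_r=0$ for $r\neq 2,12$. The module $E_{12}^{16,62}$ is free on $\beta v_1$, and we put
\[
d_{12}(\beta v_1)=c\,w_1\in E_{12}^{28,51}.
\]
In all other bidegrees $d_{12}$ is zero.
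\end{defi}

\begin{prop}
The data $E(\varphi,c)$ form a multiplicative spectral sequence, with graded commutative pages.
\end{prop}

\begin{proof}
The positive rows form an ideal of square zero, which contains the images of $d_2$ and $d_{12}$. Both maps vanish on the bottom row and square to zero. So it is enough to check that $d_{12}$ is $\Lambda$-linear. Let $\gamma\in\Lambda$ have positive degree. Then $\gamma c=0$, so $\gamma$ annihilates the image of $d_{12}$. Also $\gamma\cdot\ann(\zeta)$ lies in the span of $\Vv$, which is zero in degree $16$. Hence $d_{12}$ vanishes on all multiples of $\gamma$.
\end{proof}

\subsection{The base space}

We next realize $\Lambda_\ZZ$ as a cohomology ring, in such a way that its relations already hold in stable cohomotopy.

\begin{lem}
\label{L:base}
There are a simply connected finite complex $B_\varphi$, of dimension at most $28$, and a homomorphism of graded rings $\Lambda_\ZZ\to\pi^*(B_\varphi)$ whose composite with the Hurewicz map is an isomorphism $\Lambda_\ZZ\cong H^*(B_\varphi;\ZZ)$.
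\end{lem}

\begin{proof}
Let $T\subseteq\prod_{u\in\Uu}S^{|u|}$ consist of the points with at most two coordinates different from the base point. This is the mapping cone of a map
\[
\alpha\colon\bigvee_{\{u,u'\}}S^{|u|+|u'|-1}\lra\bigvee_{u\in\Uu}S^{|u|},
\]
where $\{u,u'\}$ runs over the two-element subsets of $\Uu$. We give each product cell the product orientation. The order of the factors is irrelevant, since all the spheres have even dimension.

Write $uu'=\sum_{\omega\in\Vv}m^\omega_{uu'}\,\omega$ in $\Lambda_\ZZ$. Let
\[
C\colon\bigvee_{\omega\in\Vv}S^{|\omega|-1}\lra\bigvee_{\{u,u'\}}S^{|u|+|u'|-1}
\]
be given on the sphere indexed by $\omega$ by the sum of $m^\omega_{uu'}$ times the inclusion indexed by $\{u,u'\}$. Only spheres of dimension $|\omega|-1$ occur in this sum. Define $B_\varphi$ to be the mapping cone of $\alpha C$, and let $f\colon B_\varphi\to T$ be the induced map of mapping cones.

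For $u\in\Uu$, let $\hat u\in\pi^{|u|}(B_\varphi)$ be the class of $f$ followed by the projection to $S^{|u|}$. For $\omega\in\Vv$, let $\hat\omega$ be the class of the collapse onto the cell indexed by $\omega$. The complex $B_\varphi$ has only even cells, and the Hurewicz images of these classes form a basis of its reduced cohomology.

It remains to compute products. We have $\hat u^2=0$, because the reduced diagonal of a sphere is null. For $u\neq u'$, the product $\hat u\hat u'$ is $f$ followed by the collapse of $T$ onto the cell indexed by $\{u,u'\}$. This composite factors through $\Sigma C$, so $\hat u\hat u'=\sum_\omega m_{uu'}^\omega\hat\omega$. Finally, $B_\varphi$ is the union of a neighbourhood of $\bigvee S^{|u|}$, on which $\hat\omega$ vanishes, and an open cone, on which every class of positive degree vanishes. So $\hat\omega$ annihilates every class of positive degree.
\end{proof}

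In particular, the second page of $E(\varphi,c)$ is $H^*(B_\varphi;k)\otimes H^*(K;k)$.

\section{Realization by filtered algebras and by fibrations}
\label{sec:realization}

We now determine the vectors $c$ for which $E(\varphi,c)$ is realizable. The first step is to replace an arbitrary realization by a module with seven generators.

\subsection{Free models}

\begin{lem}
\label{L:model}
Suppose that $E(\varphi,c)$ is realizable. Then there are a differential graded algebra $R$ with $H(R)=\Lambda$ and a differential graded left $R$-module $M$ with the following properties.
\begin{enumerate}
\item As a graded module, $M$ is free on $1,w_0,w_1,u_0,u_1,v_0,v_1$. The differential of each generator is an $R$-linear combination of the preceding ones.
\item The generators $1$, $w_0$, $u_0$ and $v_0$ are cocycles.
\item For the filtration $F^pM=\bigoplus_gR^{\geq p}g$, the spectral sequence of $M$ has second page $\Lambda\otimes H^*(K;k)$ and has the differentials of $E(\varphi,c)$.
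\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be a realization, identify its spectral sequence with $E(\varphi,c)$, and let $W$ be the filtration of Lemma~\ref{L:dec}. Put $R=W_0$. The negative rows of $E_2$ vanish and $W$ is finite in each degree, so $W_{-1}$ is acyclic. Hence $H(R)=E_2^{*,0}=\Lambda$.

Denote the seven generators by $g_0,\dots,g_6$ and their degrees by $q_0<\dots<q_6$. We construct, by induction, modules $M_j$ which are free on $g_0,\dots,g_j$, together with compatible $R$-linear quasi-isomorphisms $\psi\colon M_j\to W_{q_j}$. We start with $M_0=R$.

Suppose that $M_{j-1}$ has been constructed, and write $q=q_j$. The rows strictly between $q_{j-1}$ and $q$ vanish, so $\psi\colon M_{j-1}\to W_{q-1}$ is a quasi-isomorphism. Choose $\tilde g\in W_q$, with $d\tilde g\in W_{q-1}$, representing $g_j\in E_2^{0,q}$. We can write
\[
d\tilde g=\psi(m)+dt
\]
for a cocycle $m\in M_{j-1}$ and some $t\in W_{q-1}$. If $g_j$ is $w_0$, $u_0$ or $v_0$, it is a permanent cycle; in that case we take $\tilde g$ to be a cocycle and $m=0$, $t=0$. Set $M_j=M_{j-1}\oplus Rg_j$, with $dg_j=m$ and $\psi(g_j)=\tilde g-t$.

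The row $E_2^{*,q}$ is the free $\Lambda$-module on $g_j$. By Lemma~\ref{L:dec}, the map $M_j/M_{j-1}\to W_q/W_{q-1}$ is therefore a quasi-isomorphism. The five lemma completes the inductive step.

Let $M=M_6$. We have $\psi(R^pg_j)\subseteq W_{q_j}A^{p+q_j}\subseteq F^pA$, so $\psi\colon M\to A$ is a map of filtered complexes. It induces the identity of $\Lambda\otimes H^*(K;k)$ on second pages, and hence an isomorphism on all later pages.
\end{proof}

\subsection{Realization by filtered algebras}

\begin{prop}
\label{P:necessary}
If $E(\varphi,c)$ is realizable, then $c=\varphi(a,b)$ for some $a,b\in k^n$.
\end{prop}

\begin{proof}
Let $R$ and $M$ be as in Lemma~\ref{L:model}. In the formulas below we omit multiples of the generator $1$. Since $1$ is a cocycle, they do not contribute to the coefficient of any other generator.

We have $dw_1=\tilde\xi w_0$, where $\tilde\xi$ is a cocycle. Its class is $\xi$, because $d_2w_1=\xi w_0$. Next, write
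\[
du_1=\tilde\xi'u_0+\rho w_1+\tilde yw_0.
\]
The coefficient of $w_1$ in $d^2u_1=0$ shows that $\rho$ is a cocycle. It has degree $7$ and $\Lambda^7=0$, so $\rho=d\rho'$ for some $\rho'\in R^6$. Replacing $u_1$ by $u_1-\rho'w_1$ changes neither the filtration nor the class of $u_1$ in $E_2$. So we may assume that $\rho=0$. Then $\tilde y$ is a cocycle of degree $8$.

Now write
\[
dv_1=\tilde\zeta v_0+\tilde xu_1+\sigma u_0+\tilde\lambda w_1+\tau w_0,
\]
where $\tilde x$ has degree $6$ and $\tilde\lambda$ has degree $12$. The coefficients of $u_1$, $w_1$ and $w_0$ in $d^2v_1=0$ give
\[
d\tilde x=0,\qquad d\tilde\lambda=0,\qquad \tilde x\tilde y+\tilde\lambda\tilde\xi+d\tau=0.
\]
There are $a,b\in k^n$ with $[\tilde x]=x(a)$ and $[\tilde y]=y(b)$. The last equation says that $x(a)y(b)+\xi[\tilde\lambda]=0$ in $\Lambda$. By parts (1) and (2) of Lemma~\ref{L:table}, it follows that
\[
[\tilde\lambda]=\lambda(a,b).
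\]

Since $\rho=0$, the generators $1$, $w_0$, $u_0$, $u_1$ and $v_0$ span a differential graded submodule of $M$. The quotient is $Q=Rw_1\oplus Rv_1$, with $dw_1=0$ and $dv_1=\tilde\lambda w_1$. Its spectral sequence has $E_{12}(Q)=\Lambda w_1\oplus\Lambda v_1$ and
\[
d_{12}(\beta v_1)=\beta\lambda(a,b)\,w_1=\varphi(a,b)\,w_1.
\]
The map $E_{12}(M)\to E_{12}(Q)$ sends $\beta v_1$ to $\beta v_1$, and on row $51$ it is the inclusion of $\ann(\xi)w_1$ in $\Lambda w_1$. It commutes with $d_{12}$, so $c=\varphi(a,b)$.
\end{proof}

\begin{prop}
\label{P:sufficient}
For all $a,b\in k^n$, the spectral sequence $E(\varphi,\varphi(a,b))$ is realized by a graded commutative filtered algebra.
\end{prop}

\begin{proof}
Let $A=\Lambda\otimes H^*(K;k)$, filtered by the degree in $\Lambda$. Define a $\Lambda$-linear map $d$ which vanishes on $1$, $w_0$, $u_0$ and $v_0$ by
\[
dw_1=\xi w_0,\qquad du_1=\xi u_0+y(b)w_0,\qquad dv_1=\zeta v_0+x(a)u_1+\lambda(a,b)w_1.
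\]
This is a derivation, and $d^2=0$ by Lemma~\ref{L:table}(2). The page $E_2(A)$ and its differential are those of Definition~\ref{D:E}.

We look at the rows of $E_3(A)$ in turn. All multiples of $1$, $w_0$, $u_0$ and $v_0$ are cocycles. Let $\gamma\in\ann(\xi)$ be homogeneous. Then $\gamma w_1$ is a cocycle. By Lemma~\ref{L:table}(3) we have $\gamma y(b)=\xi\gamma'$ with $|\gamma'|=|\gamma|+6$, and $\gamma u_1-\gamma'w_1$ is a cocycle representing $\gamma u_1$. Now let $\gamma\in\ann(\zeta)$ be homogeneous. By Lemma~\ref{L:table}(4), the element $\gamma v_1$ is a cocycle unless $|\gamma|=16$, and
\[
d(\beta v_1)=\varphi(a,b)\,w_1.
\]
So the only further differential is $d_{12}$, and it has the required form.
\end{proof}

\subsection{Realization by fibrations}

\begin{prop}
\label{P:fibration}
Let $a,b\in\ZZ^n$. There is a fibration $K\to X\to B_\varphi$ whose Serre spectral sequence with coefficients in any commutative ring $k$ is isomorphic to $E_k(\varphi,\varphi(a,b))$.
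\end{prop}

\begin{proof}
Using Lemma~\ref{L:base}, we regard $\xi$, $\zeta$, $x=x(a)$, $y=y(b)$ and $\lambda=\lambda(a,b)$ as stable cohomotopy classes of $B_\varphi$. They have even degrees and satisfy $\xi x=0$ and $xy+\xi\lambda=0$. For each generator $g$ of the reduced cohomology of $K$, put $\one_g=\Sigma^{-|g|}\one$.

\emph{Construction.} Let $\Yy_1$ be the cofibre of the map
\[
t\colon\Sigma^{-1}\one_{u_1}\vee\Sigma^{-1}\one_{w_1}\lra\one_{u_0}\vee\one_{w_0}
\]
with components $(\xi,y)$ on the first summand and $(0,\xi)$ on the second. Consider the map
\[
(x,\lambda)\colon\Sigma^{-1}\one_{v_1}\lra\one_{u_1}\vee\one_{w_1}.
\]
Its composite with $\Sigma t$ has components $\xi x$ and $xy+\xi\lambda$, so is null. It therefore lifts to a map $\theta\colon\Sigma^{-1}\one_{v_1}\to\Yy_1$. Let $\Yy$ be the cofibre of
\[
(\theta,\zeta)\colon\Sigma^{-1}\one_{v_1}\lra\Yy_1\vee\one_{v_0}.
\]

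Over a point of $B_\varphi$, all these attaching maps are null for reasons of connectivity. So the fibrewise dual of $\Yy$ has fibre $\Sigma^\infty K$, and is classified by a map $B_\varphi\to B\mathrm{Aut}(\Sigma^\infty K)$. The complex $K$ is $49$-connected and has dimension $62$. By the Freudenthal theorem, $K\to\Omega^\infty\Sigma^\infty K$ is $99$-connected, so the stabilization map on spaces of based self-maps of $K$ is $37$-connected. Since $B_\varphi$ has dimension at most $28$, the classifying map lifts to $B\mathrm{Aut}_*(K)$. This gives a fibration $X\to B_\varphi$ with a section and with fibre $K$. By (P1), it remains to compute the differentials of $E(\Yy)$.

\emph{Differentials.} We use the following consequence of (P2). Let $\Zz$ be the cofibre of a map $f\colon\Sigma^{-1}\one_g\to\Zz'$, let $\rho\colon\Zz'\to\one_{g'}$ be a map, and put $r=|g|-|g'|+1$. Then $\rho$ extends to a map from $\Zz$ to the cofibre of $\rho f$. Hence, if $r\geq 2$ and $\gamma g$ survives to $E_r(\Zz)$, we have
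\begin{equation}
\label{E:twocell}
\rho_*d_r(\gamma g)=\pm\gamma\cdot(\rho f)\,g'.
\end{equation}

The objects $\one_{w_0}$, $\one_{u_0}$ and $\one_{v_0}$ map to $\Yy$, so the corresponding rows consist of permanent cycles. The cofibre of $\xi\colon\Sigma^{-1}\one_{w_1}\to\one_{w_0}$ also maps to $\Yy$. Thus $d_2w_1=\pm\xi w_0$, and the elements of $\ann(\xi)w_1$ are permanent cycles.

Let $\Zz$ be the cofibre of $(\xi,y)\colon\Sigma^{-1}\one_{u_1}\to\one_{u_0}\vee\one_{w_0}$. Applying~\eqref{E:twocell} to the two projections, we find that $d_2u_1=\pm\xi u_0$ in $E(\Zz)$, and that $d_8(\gamma u_1)=\pm\gamma yw_0$ for $\gamma\in\ann(\xi)$. Now map $\Zz$ to $\Yy$. By Lemma~\ref{L:table}(3), the class $\gamma yw_0$ is a $d_2$-boundary in $E(\Yy)$. So the elements of $\ann(\xi)u_1$ are permanent cycles in $E(\Yy)$.

Finally we apply~\eqref{E:twocell} to $\Yy$ itself, with $g=v_1$ and with $\rho$ one of the projections from $\Yy_1\vee\one_{v_0}$ to $\one_{v_0}$, $\one_{u_1}$ and $\one_{w_1}$. The first gives $d_2v_1=\pm\zeta v_0$. As $\Lambda$ is concentrated in even degrees, the only other differentials which can leave the row of $v_1$ are $d_6$, to the row of $u_1$, and $d_{12}$, to the row of $w_1$. On the pages in question these two rows are $\ann(\xi)u_1$ and $\ann(\xi)w_1$, so $\rho_*$ is injective on them. For $\gamma\in\ann(\zeta)$ we obtain
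\[
d_6(\gamma v_1)=\pm\gamma xu_1=0,\qquad d_{12}(\gamma v_1)=\pm\gamma\lambda w_1.
\]
By Lemma~\ref{L:table}, the last expression is $\pm\varphi(a,b)w_1$ for $\gamma=\beta$ and is zero when $|\gamma|\neq 16$.

Changing the sign of $v_1$ if necessary, and then the signs of $v_0$, $u_0$ and $w_0$, we recover exactly the differentials of Definition~\ref{D:E}. The second page is $\Lambda\otimes H^*(K;k)$ as an algebra, so the isomorphism is multiplicative.
\end{proof}

\subsection{The realization theorem}

\begin{teo}
\label{T:main}
Let $k$ be a commutative ring and let $c\in k^s$. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item There are $a,b\in k^n$ with $\varphi(a,b)=c$.
\item $E_k(\varphi,c)$ is the spectral sequence of a filtered algebra.
\end{enumerate}
If $k$ is $\ZZ/m$ or a subring of $\QQ$, they are also equivalent to each of the following.
\begin{enumerate}[(a),start=3]
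\item $E_k(\varphi,c)$ is the Serre spectral sequence of some fibration.
\item $E_k(\varphi,c)$ is the Serre spectral sequence of a fibration with base $B_\varphi$ and fibre $K$.
\end{enumerate}
\end{teo}

\begin{proof}
Propositions~\ref{P:necessary} and~\ref{P:sufficient} give the equivalence of (a) and (b). Condition (d) implies (c), which implies (b) by Example~\ref{ex:serre}. We show that (a) implies (d).

If $k=\ZZ/m$, lift $a$ and $b$ to $\ZZ^n$ and apply Proposition~\ref{P:fibration}. If $k\subseteq\QQ$, choose an integer $D$, invertible in $k$, such that $Da$ and $Db$ are integral. Proposition~\ref{P:fibration} gives a fibration with spectral sequence $E_k(\varphi,D^2c)$. Dividing $v_0$ and $v_1$ by $D^2$ identifies this with $E_k(\varphi,c)$.
\end{proof}

\begin{example}
Take $n=s=1$, $\varphi=0$ and $c=1$. The resulting spectral sequence is not realizable over any non-zero ring. It has two non-zero differentials, the least number allowed by Proposition~\ref{P:onepage}.
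\end{example}

\section{Comparisons with Diophantine equations}
\label{sec:dioph}

In this section we pass from systems of polynomial equations to realization problems, and back again.

\subsection{From equations to spectral sequences}

The following reduction to bilinear equations is standard.

\begin{lem}
\label{L:encode}
Let $f_1,\dots,f_m\in\ZZ[z_1,\dots,z_r,t_1,\dots,t_l]$. One can compute a bilinear map $\varphi\colon\ZZ^n\times\ZZ^n\to\ZZ^s$, with $s>r$, having the following property. For every commutative ring $k$ and every $z\in k^r$, the vector $(1,z,0,\dots,0)$ is a value of $\varphi$ on $k^n\times k^n$ if and only if the equations $f_1(z,t)=\dots=f_m(z,t)=0$ have a solution $t\in k^l$.
\end{lem}

\begin{proof}
By introducing new unknowns for products, we may assume that every $f_h$ has degree at most two. List all the variables as $T_1,\dots,T_{n-1}$, with $T_i=z_i$ for $i\leq r$, and number the coordinates of $a$ and $b$ from $0$ to $n-1$. The components of $\varphi(a,b)$ are, in this order:
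\begin{itemize}
\item the forms $a_ib_0$, for $0\leq i\leq r$;
\item the forms $a_ib_0-a_0b_i$, for $1\leq i<n$;
\item for each $h$, the form obtained from $f_h$ by replacing the monomials $1$, $T_i$ and $T_iT_j$, where $i\leq j$, by $a_0b_0$, $a_ib_0$ and $a_ib_j$.
\end{itemize}
Given a solution $T$, take $a=b=(1,T)$. Conversely, suppose that $\varphi(a,b)=(1,z,0,\dots,0)$ and put $T_i=a_ib_0=a_0b_i$. Since $a_0b_0=1$, we have $a_ib_j=T_iT_j$. So $T$ is a solution, and $T_i=z_i$ for $i\leq r$.
\end{proof}

We recall the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}. For every recursively enumerable set $N\subseteq\ZZ$, there is an integer polynomial $f(z,t)$ such that $N$ is the set of integers $z$ for which $f(z,t)=0$ has an integer solution $t$.

\begin{cor}
\label{C:re}
Let $N\subseteq\ZZ$ be recursively enumerable. There are a simply connected finite complex $B$ and multiplicative spectral sequences $E(z)$ over $\ZZ$, indexed by $z\in\ZZ$, with the following properties.
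\begin{enumerate}
\item The second page of $E(z)$ is $H^*(B;\ZZ)\otimes H^*(K;\ZZ)$, all pages are finitely generated and free, and only $d_2$ and $d_{12}$ are non-zero.
\item Up to and including page $12$, the $E(z)$ agree except for one entry of the matrix of $d_{12}$, which equals $z$.
\item If $z\in N$, then $E(z)$ is the Serre spectral sequence of a fibration with base $B$ and fibre $K$.
\item If $z\notin N$, then $E(z)$ does not come from any fibration, nor from any filtered algebra.
\end{enumerate}
In particular, for a suitable $B$, no algorithm decides which of the $E(z)$ are Serre spectral sequences.
\end{cor}

\begin{proof}
Apply Lemma~\ref{L:encode} to a polynomial $f(z,t)$ defining $N$. Put $B=B_\varphi$ and $E(z)=E_\ZZ(\varphi,(1,z,0,\dots,0))$. The page $E_3$ is free by Definitions~\ref{D:Lambda} and~\ref{D:E}, and $E_{13}$ is free because the vector $(1,z,0,\dots,0)$ is primitive. Parts (3) and (4) follow from Theorem~\ref{T:main}. For the last assertion, take $N$ to be non-recursive.
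\end{proof}

\begin{cor}
There is a finite dimensional multiplicative spectral sequence over $\QQ$ which becomes realizable over $\RR$ and over every $\QQ_p$, but which comes neither from a filtered algebra over $\QQ$ nor from a fibration.
\end{cor}

\begin{proof}
The polynomial $(t^2-2)(t^2-17)(t^2-34)$ has a real root and no rational root. It has a root in every $\QQ_p$: the number $17$ is a square in $\QQ_2$, the number $2$ is a square in $\QQ_{17}$, and for any other prime one of $2$, $17$ and $34$ is a non-zero quadratic residue. Apply Lemma~\ref{L:encode} with $r=0$, and then Theorem~\ref{T:main}.
\end{proof}

\subsection{From spectral sequences to equations}

From now on $k$ is a field. Let $E$ be a multiplicative spectral sequence with $E_2$ finite dimensional. We assume that $E$ is \emph{simply connected}, meaning that $E_2^{0,0}=k$ and that $E_2$ is zero in total degree one. The spectral sequences $E(\varphi,c)$ are of this kind.

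We first fix an additive realization of $E$. Let $I_r\subseteq C_r\subseteq E_2$ be the subspaces of boundaries and cycles, so that $E_r=C_r/I_r$, and let $C_\infty$ be the intersection of the $C_r$. Choose bigraded complements $C_r=S_r\oplus C_{r+1}$. Define $\delta\colon E_2\to E_2$ to be zero on $C_\infty$ and, on $S_r$, to be a lift of $d_r$ of bidegree $(r,1-r)$ with values in $C_r$. Then $I_{r+1}=I_r\oplus\delta S_r$, and there is a bigraded subspace $P\subseteq C_\infty$ with
\[
E_2=P\oplus\bigoplus_r\,(S_r\oplus\delta S_r).
\]
The complex $(E_2,\delta)$, filtered by the first index, has $E$ as its spectral sequence of vector spaces.

Let $H\subseteq E_2$ be the part of positive total degree. We filter $E_2$ and $H$ by letting $W_q$ be the sum of the rows of index at most $q$, and we give tensor products the product filtration. The map $\delta$ strictly lowers $W$.

\begin{teo}
\label{T:criterion}
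The spectral sequence $E$ is realizable if and only if there is a non-unital $A_\infty$-structure $(m_j)_{j\geq 1}$ on $H$ such that
\begin{enumerate}
\item $m_1=\delta$;
\item every $m_j\colon H^{\otimes j}\to H$ preserves $W$;
\item $\gr^W m_2$ is the product of $E_2$.
\end{enumerate}
These conditions are a finite system of equations of degree at most two in finitely many unknowns.
\end{teo}

\begin{proof}
The space $H$ lies in degrees at least two, so $m_j$ takes values in degrees at least $j+2$. Thus only finitely many $m_j$ can be non-zero. The $A_\infty$-relations have degree at most two in their matrix entries, and this proves the last sentence.

Suppose that $A$ realizes $E$, and filter $A$ by $W$ as in Lemma~\ref{L:dec}. We define a chain map $i\colon(E_2,\delta)\to A$ on a homogeneous basis. Send each basis element of $P$ to a cocycle representing it. For a basis element $e\in S_r$ in column $p$, choose a representative $\tilde e\in Z_r^p$. The class of $d\tilde e$ in $E_2$ differs from $\delta e$ by an element of $I_r$. That element is the class of $dt$ for some $t\in Z_{r-1}^{p+1}$. Subtracting $t$ from $\tilde e$ does not change its class in $E_2$, so we may assume that $d\tilde e$ represents $\delta e$. Put $i(e)=\tilde e$ and $i(\delta e)=d\tilde e$.

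The map $i$ preserves $W$, and $\gr^Wi$ is a quasi-isomorphism by Lemma~\ref{L:dec}. It is also injective, since $\gr^W\delta=0$. So the cokernel $Q$ of $i$ has acyclic associated graded. Lift a contraction of $\gr^WQ$ to a filtered map $h_0$. Then $\nu=dh_0+h_0d$ is a filtered chain map inducing the identity on $\gr^WQ$, so it has a filtered inverse, and $h=h_0\nu^{-1}$ is a filtered contraction of $Q$. If $\sigma\colon Q\to A$ is a filtered linear section, then $d\sigma h+\sigma hd$ is a filtered section commuting with $d$. Hence $A\cong E_2\oplus Q$ as complexes filtered by $W$.

We now transfer the product of $A$ to $E_2$, using the explicit formulas of~\cite{Markl}. They give an $A_\infty$-structure with $m_1=\delta$. Each $m_j$ with $j\geq 2$ is a sum of composites of $i$, the projection to $E_2$, the contraction and the product of $A$, so it preserves $W$. The map $\gr^Wm_2$ is the product of $H(\gr^WA)=E_2$. By the degree count above, the structure restricts to $H$.

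Conversely, suppose that $(m_j)$ satisfies (1), (2) and (3). Let $A$ be the cobar construction on the bar construction of $H$, with its unit and with the filtration induced by $W$. Its generators have degree at least two, and it is finite dimensional in each degree. Put $F^pA^n=W_{n-p}A^n$. This makes $A$ a filtered algebra with $E_2(A)=H(\gr^WA)$.

The canonical chain map $(E_2,\delta)=k\oplus H\to A$ is filtered. Its associated graded is the corresponding map for the $A_\infty$-algebra $\gr^WH$. For any $A_\infty$-algebra, the canonical map to the cobar--bar construction is the first component of an $A_\infty$-quasi-isomorphism~\cite[Section 2.3.4]{LH}. So we obtain an isomorphism of algebras $E_2\cong E_2(A)$. It is induced by a map of filtered complexes from $(E_2,\delta)$, and hence extends to an isomorphism of multiplicative spectral sequences $E\cong E(A)$.
\end{proof}

\begin{cor}
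Let $k$ be a computable field. Each of the following problems reduces algorithmically to the other.
\begin{enumerate}
\item Decide whether a simply connected finite dimensional multiplicative spectral sequence over $k$ is realizable.
\item Decide whether a finite system of polynomial equations with coefficients in $k$ has a solution in $k$.
\end{enumerate}
In particular, the first problem is decidable over finite fields and over $\overline{\QQ}$. Over $\QQ$ it is equivalent to Hilbert's tenth problem for $\QQ$.
\end{cor}

\begin{proof}
The map $\delta$ can be computed by linear algebra, so Theorem~\ref{T:criterion} reduces (1) to (2). For the converse, treat the coefficients of the system as the parameters $z$ in Lemma~\ref{L:encode}, and apply Theorem~\ref{T:main}.
\end{proof}

\begin{rmk}
By Theorem~\ref{T:main}, recognizing rational Serre spectral sequences is at least as hard as Hilbert's tenth problem for $\QQ$. Theorem~\ref{T:criterion} concerns associative algebras, and we do not claim the converse reduction for fibrations.
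\end{rmk}

\end{document}
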